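\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\numberwithin{table}{section}
\numberwithin{equation}{section}

\newcommand{\A}{\mathrm{A}} \newcommand{\D}{\mathrm{D}} \newcommand{\Sy}{\mathrm{S}}
\newcommand{\SL}{\mathrm{SL}} \newcommand{\PSL}{\mathrm{PSL}} \newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}} \newcommand{\Sz}{\mathrm{Sz}} \newcommand{\G}{\mathrm{G}}
\newcommand{\bbF}{\mathbb{F}} \newcommand{\bbR}{\mathbb{R}} \newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}} \newcommand{\bfO}{\mathbf{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Mixable groups have logarithmic mixing length]{Mixable finite groups have logarithmic mixing length}
\author{Claude}
\date{Autonomous unpublished manuscript}

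\begin{abstract}
A finite group $G$ is mixable if some random subproduct $g_1^{\varepsilon_1}\cdots g_k^{\varepsilon_k}$, with independent and possibly biased $\varepsilon_i\in\{0,1\}$, is exactly uniform on $G$. We prove that this happens precisely when $G$ has no nontrivial quotient of odd order, and that one can then take $k=O(\log|G|)$. The bound is best possible up to the absolute constant.
\end{abstract}

\maketitle

\section{Introduction}

All groups are finite unless stated otherwise, and logarithms are to base $2$. We regard probability measures on a group $G$ as elements of $\bbR G$, and write $u_X$ for the uniform measure on a subgroup $X$. A \emph{coin} is a measure $(1-\lambda)1+\lambda g$ with $g\in G$ and $0\leqslant\lambda\leqslant1$. A \emph{word of length $k$} is a product of $k$ coins, that is, the law of a random subproduct $g_1^{\varepsilon_1}\cdots g_k^{\varepsilon_k}$. The group $G$ is \emph{mixable} if $u_G$ is a word, and the least length of such a word is the \emph{mixing length} $\ell(G)$. Since a word of length $k$ is supported on at most $2^k$ elements, $\ell(G)\geqslant\log|G|$. These notions are due to Amir, Angel, Gerencs\'er and Peled~\cite{AAGP}, whose work leaves the following problem open.

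\begin{problem}\label{Prb}
Determine the mixable groups, and the order of magnitude of their mixing lengths.
\end{problem}

The study of random subproducts goes back to Erd\H{o}s and R\'enyi~\cite{ER}, who obtained approximately uniform subproducts of logarithmic length in abelian groups. Exact uniformity is far more restrictive, as it asks for $|G|-1$ equations to be solved with $k$ real parameters. For symmetric groups and transpositions it was investigated by Angel and Holroyd~\cite{AH}. It is shown in~\cite{AAGP} that a mixable group is \emph{$2'$-simple}, meaning that it has no nontrivial quotient of odd order. That paper also proves mixability for several families, among them $2$-groups, symmetric groups, dihedral groups, most other finite Coxeter groups and some matrix groups.

A related problem concerns expressions $G=A_1\cdots A_k$ by subsets in which every element is represented exactly once. The MLS conjecture asserts that $\sum|A_i|$ can always be made equal to the sum $\Lambda(G)$ of the prime factors of $|G|$, counted with multiplicity; see~\cite{GRS,SSM}.

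Our main result settles both parts of Problem~\ref{Prb}.

\begin{theorem}\label{Thm}
There is an absolute constant $C$ such that, for every finite group $G$, the following are equivalent:
\begin{enumerate}[{\rm(a)}]
\item $G$ is mixable;
\item $G$ has no nontrivial quotient of odd order;
\item $\log|G|\leqslant\ell(G)\leqslant C\log|G|$.
\end{enumerate}
\end{theorem}

The link with group factorizations is that $G=XY$ if and only if $u_G=u_Xu_Y$. Li, Wang and Xia~\cite[Section~4]{LWX} factorize $\Omega_{2m+1}(q)$ by means of subgroups $R{:}S$ that are transitive on an orbit of vectors. Here $S$, which may be a field extension subgroup $\SL_a(q^b)$, is transitive on the nonzero vectors of a quotient space, and the unipotent group $R$ is transitive on each fibre. We use this construction to pass from a classical group to smaller ones. The factor is allowed to have more than one orbit, and coins supply the correct weights for the orbits. Table~\ref{Tab} lists the pairs of subgroups used when the degree or rank is large.

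\begin{table}[htbp]
\caption{Pairs $(X,Y)$ and the number $r$ of $(X,Y)$-double cosets in $G$}\label{Tab}
{\small
\begin{tabular}{|l|l|l|l|l|l|}
\hline
Row & $G$ & $X$ & $Y$ & $r$ & Lemma\\
\hline
1 & $\A_n$ & $(\D_{2(n-j)}\times\Sy_j)\cap\A_n$ & $\A_{n-1}$ & $2$ & \ref{LemAlt}\\
\hline
2 & $\SL_m(q)$, $m$ even & $\SL_2(q^{m/2})$ & $q^{m-1}{:}\SL_{m-1}(q)$ & $1$ & \ref{LemLinear}\\
3 & $\SL_m(q)$, $m$ odd & $q^{3(m-3)}{:}(\SL_2(q^{(m-3)/2})$ & $q^{m-1}{:}\SL_{m-1}(q)$ & $2$ & \ref{LemLinear}\\
 & & \qquad${}\times\SL_3(q))$ & & & \\
\hline
4 & $\Sp_{2m}(q)$, $\Omega^-_{2m+2}(q)$, & $P_m$ & $P_m$ & $m+1$ & \ref{LemPolar}\\
 & $\SU_{2m}(q)$, $\SU_{2m+1}(q)$ & & & & \\
\hline
5 & $\Omega_{2m+1}(q)$, $q$ odd & $R{:}T$ & $\Omega^-_{2m}(q)$ & $1$ & \ref{LemOmega}\\
6 & $\Omega^+_{2m}(q)$ & $R{:}T$ & $\Omega_{2m-1}(q)$ & $1$ & \ref{LemOmega}\\
\hline
\end{tabular}}
\end{table}

\begin{remark}
We add some comments on Theorem~\ref{Thm}.
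\begin{enumerate}[{\rm(I)}]
\item The equivalence of (a) and (b) has a short proof (Lemma~\ref{LemExist}), which may have been noticed by others. The substance of the theorem is~(c). We are not aware of an earlier logarithmic bound even for the dihedral groups or for the groups $\PSL_2(q)$.
\item The proof of (c) uses the classification of finite simple groups and Selberg's theorem on congruence subgroups. Finitely many quasisimple groups are handled by Lemma~\ref{LemExist} alone, so we give no value for $C$.
\item Let $G$ be any finite group, and let $N$ be its smallest normal subgroup of odd index. Then $N$ is $2'$-simple and $G/N$ is solvable. Hence $u_G$ is a product of measures whose supports have total size at most $\Lambda(G/N)+2C\log|N|=O(\Lambda(G))$. Thus a weighted form of the MLS conjecture holds up to a constant factor. We do not prove the MLS conjecture itself.
\end{enumerate}
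\end{remark}

\section{Preliminaries}

Words act on $\bbC G$-modules, and a word annihilates every module that one of its factors annihilates. A word equals $u_G$ if and only if it annihilates all nontrivial irreducible modules. Words can be projected to a quotient, and lifted from it, without changing their length.

The first lemma is the subgroup algorithm of Diaconis and Shahshahani~\cite{DS}, adapted to coins. Observations of this kind are also basic in~\cite{AAGP}.

\begin{lemma}\label{LemFactor}
Let $X$ and $Y$ be subgroups of $G$, and let $N$ be normal in $G$.
\begin{enumerate}[{\rm(a)}]
\item If $G=XY$, then $u_G=u_Xu_Y$ and $\ell(G)\leqslant\ell(X)+\ell(Y)$.
\item If $G$ has two $(X,Y)$-double cosets, then $\ell(G)\leqslant\ell(X)+\ell(Y)+1$.
\item $\ell(G/N)\leqslant\ell(G)\leqslant\ell(G/N)+\ell(N)$. In particular, $\ell(G)=\log|G|$ if $G$ is a $2$-group.
\end{enumerate}
\end{lemma}

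\begin{proof}
The measure $u_Xgu_Y$ is uniform on $XgY$, which gives~(a). For~(b), take $g\notin XY$ and $\lambda=|XgY|/|G|$, so that $u_G=u_X((1-\lambda)1+\lambda g)u_Y$. For~(c), note that $u_G$ projects to $u_{G/N}$, and that $wu_N=u_G$ for every lift $w$ of $u_{G/N}$.
\end{proof}

The next lemma deals with a bounded number of double cosets. The subgroup $P$ in it need not be mixable.

\begin{lemma}\label{LemHecke}
Let $P$ be a subgroup of $G$ with $r$ double cosets, and suppose that $PgP=Pg^{-1}P$ for all $g\in G$. If some word $w$ of length $k$ satisfies $wu_P=w$, then $\ell(G)\leqslant r(2k+1)$.
\end{lemma}

\begin{proof}
The anti-automorphism $*$ of $\bbC G$ that extends $g\mapsto g^{-1}$ maps words to words of the same length. It fixes the algebra $u_P\bbC Gu_P$ pointwise, so this algebra is commutative. Hence $\dim V^P\leqslant1$ for every irreducible module $V$, with equality for exactly $r$ of them.

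If $V^P=0$, then $w$ annihilates $V$. Suppose that $V$ is nontrivial and that $V^P$ is spanned by a unit vector $v$ for an invariant inner product. The function $\varphi(g)=\langle gv,v\rangle$ is constant on double cosets and satisfies $\varphi(g^{-1})=\overline{\varphi(g)}$, so it is real. Since $\varphi(1)=1$ and $\sum_g\varphi(g)=0$, we have $\varphi(g)<0$ for some $g$. Let $c=(1-\lambda)1+\lambda g$ with $\lambda=1/(1-\varphi(g))$. Then $u_Pcu_P$ annihilates $V$, and hence so does the word $wcw^*=wu_Pcu_Pw^*$. The product of $w$ and these $r-1$ words is $u_G$.
\end{proof}

We now determine the mixable groups. The proof of sufficiency is a controllability argument of a kind familiar for semigroups in Lie groups.

\begin{lemma}\label{LemExist}
A group $G$ is mixable if and only if it is $2'$-simple.
\end{lemma}

\begin{proof}
In a representation whose image has odd order, no element has a negative eigenvalue, so every coin is invertible. This proves the necessity, as in~\cite{AAGP}.

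Let $G$ be $2'$-simple, and let $\rho$ be a nontrivial irreducible real representation on a space $V$. It suffices to find a word that annihilates $V$. The real span of $\rho(G)$ is $\mathcal A=\mathrm{End}_{D}(V)$, where $D$ is a real division algebra. Let $\mathcal S\subseteq\mathcal A$ be the semigroup of positive multiples of images of words. Fix an ordering of $G$ and define
\[
\Phi\colon\bbR^G\to\mathcal A,\quad x\mapsto\prod_{g\in G}(1+x_g\rho(g)).
\]
The derivative of $\Phi$ at $0$ is $x\mapsto\sum x_g\rho(g)$. It is surjective, and its kernel contains $(1,\dots,1)$. Hence $\Phi^{-1}(1)$ is a manifold near $0$ and contains a curve through $0$ tangent to $(1,\dots,1)$. On this curve there is a point with positive coordinates at which $\Phi$ is a submersion. Therefore $\mathcal S$ contains a neighborhood of $1$, and so it contains the identity component $\mathcal A^0$ of $\mathcal A^\times$.

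As $|\rho(G)|$ is even, some $\rho(g)$ is an involution, and then $1+\rho(g)$ is a singular element of $\mathcal S$. Let $s\in\mathcal S$ have minimal rank, and suppose that $s\neq0$. Since $\mathcal A^0$ is transitive on the $D$-lines of $V$, some $a\in\mathcal A^0$ maps a nonzero vector of $sV$ into the kernel of $1+\rho(g)$. Then $(1+\rho(g))as\in\mathcal S$ has smaller rank than $s$, a contradiction. Thus $0\in\mathcal S$.
\end{proof}

\section{Notation}

Implied constants are absolute unless stated otherwise. For a nonabelian simple group $S$, let $\widehat S$ be its universal perfect central extension. We shall often use that a group is $2'$-simple if it is generated by $2$-elements, or if its abelianization is a $2$-group.

For groups of Lie type over $\bbF_q$, where $q$ is a power of the prime $p$, we refer to~\cite[Chapter~2]{GLS}. By the \emph{rank} we mean the rank of the BN-pair. With finitely many exceptions, $\widehat S$ is the universal version of a simple group $S$ of Lie type. Let $G$ be the universal version or a central quotient of it, and let $B=UH$ be a Borel subgroup, with $U$ unipotent and $H$ a Cartan subgroup. For a simple root $\alpha$, let $U_\alpha$ be the root subgroup and let $G_\alpha=\langle U_\alpha,U_{-\alpha}\rangle$. Then $H$ is the product of the groups $H\cap G_\alpha$. If $P$ is the standard maximal parabolic subgroup obtained by omitting $\alpha$, let $P^\circ$ be its normal subgroup generated by $U$ and the $G_\beta$ with $\beta\neq\alpha$. Since $P=HP^\circ$, we have the factorization $P=(P\cap G_\alpha)P^\circ$. Consequently,
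\begin{equation}\label{EqnParabolic}
u_Ku_{P^\circ}=u_Ku_P\quad\text{whenever }G_\alpha\leqslant K\leqslant G.
\end{equation}

For a symplectic, unitary or orthogonal group $G$ of Witt index $m$, let $e_1,f_1,\dots,e_m,f_m$ be mutually orthogonal hyperbolic pairs. Let $E=\langle e_1,\dots,e_m\rangle$, and let $P_m$ be the stabilizer of $E$. Put $Q=q^2$ if $G$ is unitary, and $Q=q$ otherwise. Then $P_m^\circ=R{:}T$, where $R$ is the unipotent radical and $T=\SL_m(Q)$.

\section{Reduction to quasisimple groups}\label{SecReduction}

We begin with dihedral groups, which we mix by running Euclid's algorithm backwards. A \emph{move} replaces a pair of positive integers $(a,b)$ by $(a+b,b)$ or $(a,a+b)$. The relation between Euclid's algorithm and short paths in $\SL_2(p)$ is well known; see~\cite{Larsen}.

\begin{lemma}\label{LemSelberg}
For each prime $p$, some pair $(a,b)$ with $p\mid a+b$ is obtained from $(1,1)$ by $O(\log p)$ moves.
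\end{lemma}

\begin{proof}
Let $\Gamma=\SL_2(p)$, and let
\[
x=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad y=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad\Sigma=\{1,x,y\}.
\]
By Selberg's theorem, the Cayley graphs of these groups with respect to $\{x^{\pm1},y^{\pm1}\}$ form a family of expanders (see~\cite[Section~4.4]{Lubotzky}). For $Z\subseteq\Gamma$ and $s\in\Gamma$ we have $|Zs\setminus Z|=|Zs^{-1}\setminus Z|$. Hence there is an absolute constant $\delta>0$ with $|Z\Sigma|\geqslant(1+\delta)|Z|$ whenever $|Z|\leqslant|\Gamma|/2$. It follows that $|\Sigma^k|>|\Gamma|/2$ for some $k=O(\log p)$, and then $\Sigma^{2k}=\Gamma$. In particular, a product of at most $2k$ matrices equal to $x$ or $y$ maps $(1,1)$ to $(1,-1)$ modulo $p$. These two matrices perform the two moves.
\end{proof}

\begin{lemma}\label{LemDihedral}
If $p$ is an odd prime, then $\ell(\D_{2p})=O(\log p)$.
\end{lemma}

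\begin{proof}
We work first in the infinite group of maps $i\mapsto\pm i+j$ of $\bbZ$. A probability measure on $\bbZ$ has \emph{type} $\{a,b\}$ if its support is a union of two adjacent intervals, with $a$ and $b$ points in either order, and it is constant on each of them. A measure of type $\{1,1\}$ is the image of a point mass under one coin.

Let $\mu$ have type $\{a+b,b\}$. After conjugation we may assume that $\mu$ has value $x$ on $[0,a+b)$ and value $y$ on $[a+b,a+2b)$. Let $\mu'$ have value $x+y$ on $[0,b)$, value $x$ on $[b,a+b)$, and value $0$ elsewhere. Then $\mu'$ is a probability measure of type $\{a,b\}$. The reflection $\sigma\colon i\mapsto a+2b-1-i$ preserves $[b,a+b)$ and interchanges $[0,b)$ with $[a+b,a+2b)$. Therefore
\[
\mu=\frac{x}{x+y}\,\mu'+\frac{y}{x+y}\,\sigma\mu',
\]
so that $\mu$ is the image of $\mu'$ under one coin.

Take $(a,b)$ as in Lemma~\ref{LemSelberg}. The uniform measure on an interval with $a+b$ points has type $\{a,b\}$. By induction on the number of moves, it is the image of a point mass under a word of length $O(\log p)$. Since $p\mid a+b$, reduction modulo $p$ gives a word $w$ in $\D_{2p}$ that maps a point mass to the uniform measure on $\bbZ/p\bbZ$. If $\langle t\rangle$ is the stabilizer of that point, then $wu_{\langle t\rangle}$ is uniform on $\D_{2p}$.
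\end{proof}

The following lemma treats an odd abelian layer together with a central layer beneath it.

\begin{lemma}\label{LemLayer}
Let $G$ be generated by involutions, and let $N$ be a normal subgroup of odd order with $N=[N,G]$. Suppose that $N/Z$ is an elementary abelian $p$-group for some subgroup $Z$ of $N$ that is central in $G$. Then some word of length $O(\log|N|)$ annihilates every irreducible $\bbC G$-module on which $N$ acts nontrivially.
\end{lemma}

\begin{proof}
The group $N$ is nilpotent of class at most $2$, and its Hall $p'$-subgroup lies in $Z$. As $N=[N,G]$, it follows that $N$ is a $p$-group. For $x,y\in N$ we have $[x,y]^p=[x^p,y]=1$. Since $p$ is odd, $x\mapsto x^p$ is therefore a homomorphism $N\to Z$. It is constant on $G$-classes, so its kernel contains $[N,G]=N$. Hence $N$ has exponent $p$. The elements $[x,t]$, with $x\in N$ and $t$ an involution of $G$, generate $[N,G]=N$, and $t$ inverts $[x,t]$.

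First consider the modules on which $N'$ acts nontrivially. The central elementary abelian group $N'$ has a basis of commutators $z=[a,b]$, where $a,b\in N$ and $a$ is inverted by an involution $t$. For such a $z$, let $X=\langle a,t\rangle\cong\D_{2p}$. Since $a^b=az$, we have
\[
u_Xu_{X^b}=u_{\langle t\rangle}u_{\langle a\rangle}u_{\langle az\rangle}u_{\langle t^b\rangle}=u_{\langle t\rangle}u_{\langle a,z\rangle}u_{\langle t^b\rangle}.
\]
This annihilates every irreducible module on which $z$ acts nontrivially. By Lemma~\ref{LemDihedral}, the product of these words over the basis has length $O(\log|N'|)$.

For the remaining modules we may assume that $N'=1$. Let $V$ be a $\bbC G$-module. For a subgroup $\Xi$ of the character group of $N$, let $V_\Xi$ be the sum of the eigenspaces of $N$ on $V$ with character in $\Xi$. Suppose that $\Xi\neq1$. As the subgroups $[N,t]$ generate $N$, there is an involution $t$ such that
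\[
\Xi'=\{\chi\in\Xi\mid\chi([N,t])=1\}
\]
is a proper subgroup of $\Xi$. Choose $A\leqslant[N,t]$ of order $|\Xi:\Xi'|$ such that $\Xi'=\{\chi\in\Xi\mid\chi(A)=1\}$. Then $u_A$ maps $V_\Xi$ into $V_{\Xi'}$. Moreover, $t$ fixes each character in $\Xi'$, and so it preserves $V_{\Xi'}$. Thus $u_{\langle t\rangle}u_A$ maps $V_\Xi$ into $V_{\Xi'}$. Since $t$ inverts $A$, this measure is the product of the $u_{\langle a,t\rangle}$ with $a$ running over a basis of $A$. By Lemma~\ref{LemDihedral} it is a word of length $O(\log|\Xi:\Xi'|)$.

Starting from the full character group and repeating this step, we obtain a word of length $O(\log|N|)$, independent of $V$, that maps $V$ into $V^N$. If $V$ is irreducible and $N$ acts nontrivially, then $V^N=0$.
\end{proof}

We can now give the reduction. Its first step, the passage to groups generated by involutions, also appears in~\cite{AAGP}.

\begin{lemma}\label{LemReduction}
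If $G$ is $2'$-simple, then
\[
\ell(G)\leqslant O(\log|G|)+\sum_S\ell(\widehat S),
\]
where $S$ runs over the nonabelian composition factors of $G$, counted with multiplicity.
\end{lemma}

\begin{proof}
If $G\neq1$, then its involutions generate a nontrivial normal subgroup, and the quotient is again $2'$-simple. By Lemma~\ref{LemFactor}(c) and induction, we may assume that $G$ is generated by involutions.

Call a normal subgroup $N$ of $G$ \emph{good} if $N/[N,G]$ is a $2$-group. Then $G$ is good. Let $N\neq1$ be good, and choose a chief factor $N/L$ of $G$. Let $M/[L,G]$ be the Sylow $2$-subgroup of $L/[L,G]$. Then $L/M$ is a central subgroup of $G/M$ of odd order.

We claim that $M$ is good. Let $M_1/[M,G]$ be the Sylow $2$-subgroup of $M/[M,G]$. Then $G$ centralizes the abelian groups $L/M$ and $M/M_1$, both of odd order. The group that $G$ induces on $L/M_1$ therefore embeds in $\mathrm{Hom}(L/M,M/M_1)$, so it has odd order and is trivial. Hence $[L,G]\leqslant M_1$. Now $M/M_1$ has odd order and is a quotient of the $2$-group $M/[L,G]$. Thus $M=M_1$, as claimed.

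Repeating this construction gives a chain of good subgroups from $G$ to $1$. For each nontrivial irreducible module there are consecutive terms $N>M$ such that $M$ acts trivially and $N$ does not. So it suffices to annihilate the modules belonging to one such pair by a word of length at most $O(\log|N/M|)+\sum\ell(\widehat S)$, where the sum is over the nonabelian composition factors of $N/M$. For this we may assume that $M=1$. Then $L$ is central of odd order, and $N/[N,G]$ is a $2$-group.

If $N/L$ is a $2$-group, then $N=\bfO_2(N)\times L$ and $[N,G]\leqslant\bfO_2(N)$. Hence $L=1$, and the word $u_N$ has length $\log|N|$.

If $N/L\cong S^k$ with $S$ nonabelian simple, then $N=N'L$. Thus $N/N'$ has odd order and is centralized by $G$, whence $N=N'$. So $N$ is a quotient of $\widehat S^k$, and $u_N$ is a word of length at most $k\ell(\widehat S)$.

In the remaining case $N/L$ is elementary abelian of odd order. Then $N=[N,G]$, and Lemma~\ref{LemLayer} applies.
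\end{proof}

\section{Infinite families of quasisimple groups}\label{SecFamilies}

In this section we bound $\ell(\widehat S)$ for alternating groups and groups of Lie type. Every quasisimple group is mixable by Lemma~\ref{LemExist}, so in each lemma we may disregard finitely many groups. By Lemma~\ref{LemReduction}, a solvable group $X$ whose abelianization is a $2$-group satisfies $\ell(X)=O(\log|X|)$. We use this without further comment.

The first lemma covers Row~1 of Table~\ref{Tab}. For $\Sy_n$, a bound of this order is given in~\cite{AAGP}.

\begin{lemma}\label{LemAlt}
If $S=\A_n$, then $\ell(\widehat S)=O(\log|S|)$.
\end{lemma}

\begin{proof}
Let $n\geqslant8$, and choose $j\in\{2,3\}$ with $n-j$ even. Let $X=(\D_{2(n-j)}\times\Sy_j)\cap\A_n$, where the dihedral group acts naturally on $n-j$ points. Both direct factors contain odd permutations, so $X$ projects onto each of them. Hence $X$ has two orbits, and $X/X'$ is a $2$-group. Lemma~\ref{LemFactor}(b) gives $\ell(\A_n)\leqslant\ell(\A_{n-1})+O(\log n)$, and so $\ell(\A_n)=O(n\log n)$. Finally, $\widehat S=2.\A_n$, and Lemma~\ref{LemFactor}(c) applies.
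\end{proof}

Groups of bounded rank are dealt with in the next two lemmas.

\begin{lemma}\label{LemRankOne}
If $S$ is of Lie type of rank one, then $\ell(\widehat S)=O(\log|S|)$.
\end{lemma}

\begin{proof}
We may assume that $G=\widehat S$ is $\SL_2(q)$, $\Sz(q)$, ${}^2\G_2(q)$ or $\SU_3(q)$ with $q$ large. The group $G$ is $2$-transitive on the cosets of $B$, and $H$ is cyclic. Unless $G=\SU_3(q)$, let $N=\mathbf N_G(H)$. Then $N=H.2$ with the outer elements inverting $H$, so $\ell(N)=O(\log q)$.

First let $G=\SL_2(q)$ with $q\equiv3\pmod4$. Write $U=\{x(a)\mid a\in\bbF_q\}$, so that $H$ acts by multiplying $a$ by squares. Choose a nonsquare $y$ such that $1+y$ is a nonzero square, and put
\[
\nu=\Bigl(\frac{q+1}{2q}\,1+\frac{q-1}{2q}\,x(1)\Bigr)\Bigl(\frac{2}{q+1}\,1+\frac{q-1}{q+1}\,x(y)\Bigr).
\]
Then $\nu$ gives mass $1/q$ to the identity, and mass $(q-1)/(2q)$ to each of the other two $H$-orbits on $U$. Hence $u_H\nu u_H=u_B$, and so $u_N\nu u_N=u_Nu_Bu_N$. This word annihilates every nontrivial irreducible module other than the Steinberg module. Let $X$ be the normalizer of a cyclic subgroup of order $q+1$. Since $q\equiv3\pmod4$, we have $G=XB$, so $u_X$ annihilates the Steinberg module. As $X/X'$ is a $2$-group, it follows that $\ell(G)=O(\log q)$.

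In all other cases let $K_0=U\bfO_2(H)$. If $p$ is odd, then some element of $\bfO_2(H)$ inverts $U/U'$. This element has order $4$ for $\SL_2(q)$, and is the involution of $H$ for ${}^2\G_2(q)$ and $\SU_3(q)$. Thus $K_0/K_0'$ is a $2$-group for every $p$, and $\ell(K_0)=O(\log q)$. By Lemma~\ref{LemHecke} it suffices to find a word $w$ of length $O(\log q)$ with $wu_B=w$. If $G\neq\SU_3(q)$, we take $w=u_Nu_{K_0}=u_Nu_Hu_{K_0}=u_Nu_B$.

Let $G=\SU_3(q)$, and let $H_1$ and $H_2$ be the subgroups of $H$ of orders $q-1$ and $q+1$. Then $H=H_2H_1\bfO_2(H)$. The group $H_1$ lies in $K_1=\SU_2(q)\cong\SL_2(q)$, acting on the hyperbolic plane $\langle e_1,f_1\rangle$. The group $H_2$ acts by scalars on this plane, and so it centralizes $K_1$. Moreover, $H_2$ lies in the monomial subgroup $K_2=(q+1)^2.\Sy_3$ defined by a suitable orthonormal basis, and $|K_2/K_2'|=2$. Hence
\[
w=u_{K_2}u_{K_1}u_{K_0}=u_{K_2}u_{K_1}u_{H_2}u_{H_1}u_{K_0}=u_{K_2}u_{K_1}u_B.
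\]
By the result for $\SL_2(q)$, this is a word of length $O(\log q)$.
\end{proof}

\begin{lemma}\label{LemBounded}
For each $n$ there is a constant $c_n$ such that $\ell(\widehat S)\leqslant c_n\log|S|$ whenever $S$ is of Lie type of rank at most $n$.
\end{lemma}

\begin{proof}
We use induction on $n$, starting from Lemma~\ref{LemRankOne}, and allow implied constants to depend on $n$. Let $G=\widehat S$ have rank $n\geqslant2$, with $q$ large and with Weyl group $W$.

Choose a dominant vector $\omega$ in the reflection representation of $W$ as follows. For types $A_n$, $B_n$ and $D_n$, take the first fundamental weight. For dihedral $W$, take either fundamental weight. For types $F_4$, $E_6$, $E_7$ and $E_8$, take the highest root. In each case the stabilizer of $\omega$ is a maximal parabolic subgroup of $W$. The orbits of $W$ on pairs of vectors from $W\omega$ are determined by the inner product, so they are self-paired. The corresponding maximal parabolic subgroup $P$ of $G$ therefore has at most $|W|$ double cosets, each closed under inversion. Let $\alpha$ be the simple root omitted from $P$.

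We claim that $P^\circ$ is $2'$-simple. If $p=2$, then it is generated by $2$-elements. Let $p$ be odd. Since $q$ is large, $U$ is generated by the simple root subgroups~\cite[Theorem~3.3.1]{GLS}, and each $G_\beta$ is perfect. It is thus enough to show that $U_\alpha\leqslant(P^\circ)'$. Let $\beta$ be a simple root adjacent to $\alpha$. For $t\in\bbF_q^\times$, let $h(t)\in H\cap G_\beta$ be the product of the elements $b^\vee(t)$, where $b$ runs over the simple roots of the ambient algebraic group that correspond to $\beta$. Then $h(t)$ acts on the Frattini quotient of $U_\alpha$ as the scalar $t^{-c}$, where $c\in\{1,2,3\}$ is independent of $t$. Choosing $t$ with $t^c\neq1$, we obtain $U_\alpha=[U_\alpha,h(t)]\leqslant(P^\circ)'$. This proves the claim.

The nonabelian composition factors of $P^\circ$ are of Lie type of rank less than $n$. Hence $\ell(P^\circ)=O(\log|G|)$ by Lemma~\ref{LemReduction} and the inductive hypothesis. Also $\ell(G_\alpha)=O(\log|G|)$ by Lemma~\ref{LemRankOne}. By~\eqref{EqnParabolic}, the word $w=u_{G_\alpha}u_{P^\circ}$ satisfies $wu_P=w$. Now Lemma~\ref{LemHecke} completes the proof.
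\end{proof}

The constants $c_n$ grow with $n$, so classical groups of large rank need a different argument. We start with Rows~2--3 of Table~\ref{Tab}.

\begin{lemma}\label{LemLinear}
For $m\geqslant7$ we have $\ell(\SL_m(q))=O(m^2\log q)$.
\end{lemma}

\begin{proof}
Let $V=\bbF_q^m$. If $m$ is even, let $X_m$ be the field extension subgroup $\SL_2(q^{m/2})$, which is transitive on $V\setminus\{0\}$. If $m$ is odd, write $V=V_1\oplus V_2$ with $\dim V_2=3$, and let
\[
X_m=\mathrm{Hom}(V_2,V_1){:}\bigl(\SL_2(q^{(m-3)/2})\times\SL_3(q)\bigr)
\]
be the corresponding subgroup of the stabilizer of $V_1$. The first simple factor is transitive on $V_1\setminus\{0\}$. The second is transitive on the nonzero cosets of $V_1$, and the unipotent radical is transitive on each such coset. Thus $X_m$ has at most two orbits on $V\setminus\{0\}$ in either case.

The group $X_m$ is perfect, and it has no trivial composition factor on $V$ or $V^*$. Hence the extensions $q^m{:}X_m$ by these modules are perfect too. All these groups have order $q^{O(m)}$, and their nonabelian composition factors have rank at most $2$. By Lemmas~\ref{LemReduction} and~\ref{LemBounded}, their mixing lengths are $O(m\log q)$.

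Let $m\geqslant8$, and let $Y=q^{m-1}{:}\SL_{m-1}(q)$ be the stabilizer of a nonzero vector. There are at most two $(X_m,Y)$-double cosets, and $Y=(q^{m-1}{:}X_{m-1})\,\SL_{m-1}(q)$. So Lemma~\ref{LemFactor} gives
\[
\ell(\SL_m(q))\leqslant\ell(\SL_{m-1}(q))+O(m\log q).
\]
Since $\ell(\SL_7(q))=O(\log q)$ by Lemma~\ref{LemBounded}, the result follows.
\end{proof}

Now let $G$ be a symplectic, unitary or orthogonal group of Witt index $m\geqslant8$. If $p$ is odd, then $T$ has no trivial composition factor on $R/R'$. Indeed, up to duality, this module is a sum of natural modules, the symmetric or alternating square of the natural module, or the module of Hermitian matrices. Hence $R{:}T$ is perfect. If $p=2$, then $R{:}T$ is generated by $2$-elements. In both cases Lemmas~\ref{LemReduction} and~\ref{LemLinear} yield
\begin{equation}\label{EqnRT}
\ell(R{:}T)=O(m^2\log q).
\end{equation}

In Row~4 of Table~\ref{Tab} the number of double cosets is unbounded, but their sizes are exactly the weights produced by $m$ independent coins.

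\begin{lemma}\label{LemPolar}
Let $G=\Sp_{2m}(q)$, $\Omega^-_{2m+2}(q)$, $\SU_{2m}(q)$ or $\SU_{2m+1}(q)$, with $m\geqslant3$. Then $\ell(G)=O(m^2\log q)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{LemBounded} we may assume that $m\geqslant8$. Let $e=1$, $2$, $1/2$ or $3/2$, respectively, and let $P=P_m$. For $0\leqslant k\leqslant m$, the maximal totally singular subspaces $E'$ with $\dim(E\cap E')=m-k$ form one orbit of $P$. By~\cite[Section~9.4]{BCN} its size is $Q^{k(k-1)/2+ke}\genfrac{[}{]}{0pt}{}{m}{k}_Q$. By the $q$-binomial theorem, this is the coefficient of $z^k$ in
\[
\prod_{i=1}^m(1+Q^{i-1+e}z).
\]
The Weyl group of $G$ has type $B_m$. So for each $i$ there is $s_i\in G$ that interchanges $\langle e_i\rangle$ and $\langle f_i\rangle$, and fixes $\langle e_j\rangle$ and $\langle f_j\rangle$ for all $j\neq i$. A product of $k$ distinct $s_i$ maps $E$ into the $k$th orbit. Therefore the word
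\[
\nu=\prod_{i=1}^m\frac{1+Q^{i-1+e}s_i}{1+Q^{i-1+e}}
\]
gives each double coset of $P$ a mass proportional to its size. In other words, $u_P\nu u_P=u_G$.

Let $K$ be generated by the $G_\beta$ for the last three simple roots, so that $K$ contains $G_\alpha$ for the root $\alpha$ omitted from $P$. Then $K$ is $\Sp_6(q)$, $\Omega_8^-(q)$, $\SU_6(q)$ or $\SU_7(q)$, and $\ell(K)=O(\log q)$ by Lemma~\ref{LemBounded}. From~\eqref{EqnParabolic} and its image under $g\mapsto g^{-1}$ we deduce that
\[
u_Ku_{R{:}T}\,\nu\,u_{R{:}T}u_K=u_Ku_P\nu u_Pu_K=u_G.
\]
By~\eqref{EqnRT}, the left-hand side is a word of length $O(m^2\log q)$.
\end{proof}

The remaining groups are those in Rows~5--6 of Table~\ref{Tab}. For $q$ even we identify $\Omega_{2m-1}(q)$ with $\Sp_{2m-2}(q)$.

\begin{lemma}\label{LemOmega}
Let $G=\Omega_{2m+1}(q)$ with $q$ odd and $m\geqslant3$, or $G=\Omega^+_{2m}(q)$ with $m\geqslant4$. Then $\ell(G)=O(m^2\log q)$.
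\end{lemma}

\begin{proof}
Again we may assume that $m\geqslant8$. By~\cite[Lemma~4.2]{LWX}, for $q$ odd we have
\[
\Omega_{2m+1}(q)=(R{:}T)\,\Omega^-_{2m}(q).
\]
The assertion for this group follows from Lemma~\ref{LemFactor}(a), \eqref{EqnRT} and Lemma~\ref{LemPolar}.

Let $G=\Omega^+_{2m}(q)$, with bilinear form $(\ ,\ )$, and let $F=\langle f_1,\dots,f_m\rangle$. The vectors on which the quadratic form takes the value $1$ are the sums $x+y$ with $x\in E$, $y\in F$ and $(x,y)=1$. The group $T$ is transitive on $F\setminus\{0\}$. The group $R$ consists of the maps $x+y\mapsto x+\theta(y)+y$, where $\theta\colon F\to E$ is linear and $(\theta(y),y)=0$ for all $y$. For fixed $y\neq0$, it is therefore transitive on the vectors $x+y$ with $(x,y)=1$. Thus $R{:}T$ is transitive on all these vectors, and $G=(R{:}T)\,\Omega_{2m-1}(q)$. The result now follows from the previous paragraph if $q$ is odd, and from Lemma~\ref{LemPolar} if $q$ is even.
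\end{proof}

\section{Proof of Theorem~\ref{Thm}}

Statements (a) and (b) are equivalent by Lemma~\ref{LemExist}, and (c) implies (a). The lower bound in (c) always holds. It remains to prove the upper bound for a $2'$-simple group $G$.

We first show that there is an absolute constant $c$ with
\begin{equation}\label{EqnSimple}
\ell(\widehat S)\leqslant c\log|S|
\end{equation}
for every nonabelian simple group $S$. By the classification of finite simple groups, $S$ is sporadic, alternating or of Lie type. The sporadic groups and the Tits group are finite in number, and their covers are mixable by Lemma~\ref{LemExist}. The alternating groups are covered by Lemma~\ref{LemAlt}. The groups of Lie type of rank at most $8$, which include all exceptional groups, are covered by Lemma~\ref{LemBounded} with $n=8$.

Every other $S$ is a classical group of rank greater than $8$. Then $\widehat S$ is one of the groups in Lemmas~\ref{LemLinear}--\ref{LemOmega}, or a double cover of one of the orthogonal groups there. Since $m^2\log q=O(\log|S|)$ in each case, these lemmas and Lemma~\ref{LemFactor}(c) give~\eqref{EqnSimple}.

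The product of the orders of the nonabelian composition factors of $G$ is at most $|G|$. Hence Lemma~\ref{LemReduction} and~\eqref{EqnSimple} yield
\[
\ell(G)\leqslant O(\log|G|)+c\sum_S\log|S|=O(\log|G|),
\]
and Theorem~\ref{Thm} is proved.

\end{document}
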